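\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lin}{\ell_{\mathrm{in}}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wfin}{w_{\mathrm{fin}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of controllability for debonding]{A short proof of controllability for a one-dimensional dynamic debonding model}
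\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L05, 35R35, 93B05, 93C20.}
\keywords{Boundary controllability; dynamic debonding; Griffith's criterion; free boundary; sidewise Cauchy problem.}

\begin{abstract}
We give a short proof of the exact boundary controllability theorems of De Nitti and Shao for Freund's debonding model, a one-dimensional wave equation whose free boundary obeys Griffith's criterion.
Taking the slope of the film at the front as the free variable reduces the problem to the intermediate value theorem, and gives $C^{0,1}$ and $C^1$ controls by the same formula.
In the $C^{0,1}$ case, we make explicit a bound on the speed of the front that the original proof uses tacitly, and we show that the statement is false without it.
\end{abstract}

\maketitle

\section{Introduction}

A thin film is glued to a rigid substrate and is peeled off by moving one of its ends.
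In Freund's model \cite[Section 7.4]{Fre90}, as formulated in \cite{DLN16}, the free part of the film occupies the interval $0<x<\ell(t)$, and its \emph{displacement} $y$ solves
\begin{equation}\label{eq.wave}
\begin{cases}
\partial_{tt}^2y-\partial_{xx}^2y=0, & 0<t<T,\ 0<x<\ell(t),\\
y(t,0)=u(t),\quad y(t,\ell(t))=0, & 0\le t\le T,\\
\ell(0)=\ell_0,\quad y(0,\cdot)=y_0,\quad \partial_ty(0,\cdot)=y_1.
\end{cases}
\end{equation}
The \emph{front} $\ell$ is also unknown, and it is governed by \emph{Griffith's criterion}:
\begin{equation}\label{eq.griffith}
0\le \ell'(t)<1,\qquad \big(1-\ell'(t)^2\big)\,\partial_xy(t,\ell(t))^2\le 2\kappa(\ell(t)),\quad\text{with equality if }\ell'(t)>0.
\end{equation}
The \emph{toughness} $\kappa:[0,\infty)\to[c_1,c_2]$ is locally Lipschitz, with $0<c_1<c_2$.
(The bound $\ell'<1$ follows from the other conditions.)
Given a target $(\bar\ell_0,\bar y_0,\bar y_1)$, the \emph{exact controllability problem} asks for a control $u$ such that
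\begin{equation}\label{eq.target}
\ell(T)=\bar\ell_0,\qquad y(T,\cdot)=\bar y_0,\qquad \partial_ty(T,\cdot)=\bar y_1.
\end{equation}

\subsection{Control of Waves and Free Boundaries}

Dal Maso, Lazzaroni, and Nardini \cite{DLN16} proved that \eqref{eq.wave}--\eqref{eq.griffith} is well posed; see \cite{RN18} for a damped version.
The control problem was solved by De Nitti and Shao \cite[Theorems 4.1 and 4.8]{DS25}, for $C^{0,1}$- and $C^1$-solutions respectively, and theirs is the only proof that we know of.
They observed that the front has an \emph{initial branch}, fixed by the initial state, and a \emph{final branch}, constrained by the target.
They then prescribe a curve joining the two and recover the control from it.
We keep these notions and this overall plan.

Two older ideas also enter our argument.
The first is to control a one-dimensional wave by solving a Cauchy problem in the $x$-direction, with lateral data that interpolate between a forward and a backward solution; see Li and Rao \cite{LR03}, and \cite{SZ21} for sidewise control.
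The second is to parametrize a free boundary problem by a function given on the free boundary, as Dunbar, Petit, Rouchon, and Martin \cite{DPRM03} do for the Stefan problem.

\subsection{Contributions and Outline}

We prove both theorems of \cite{DS25} by a single argument, which uses no result from \cite{DS25} or \cite{DLN16}.
\begin{itemize}
\item \emph{$C^1$ case:} Theorem \ref{thm.main}(B) contains \cite[Theorem 4.8]{DS25} as stated.
\item \emph{$C^{0,1}$ case:} Theorem \ref{thm.main}(A) is \cite[Theorem 4.1]{DS25} with one correction. The speed of the final branch must be bounded away from $1$, and not merely less than $1$ almost everywhere.
\end{itemize}
The correction cannot be avoided.
Proposition \ref{thm.example} is a counterexample to the uncorrected statement, and Proposition \ref{thm.necessary} shows that Theorem \ref{thm.main}(A) covers every case in which that statement is true.
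Under the uncorrected hypotheses, our construction still gives a control in $H^1$ (Remark \ref{rmk.H1}).

Section \ref{sec.prelim} describes solutions by their Cauchy data on the front.
Section \ref{sec.branches} constructs these data on three consecutive time intervals.
Section \ref{sec.main} states and proves the theorem.
Section \ref{sec.sharp}, on the sharpness of the hypotheses, is not needed for the proof.

\subsection{Idea of the Proof}

Let $w(t)=\partial_xy(t,\ell(t))$ be the slope at the front, and put $z=w/\sqrt{2\kappa(\ell)}$.
Then \eqref{eq.griffith} says exactly that
\begin{equation}\label{eq.V}
\ell'=V(z),\qquad V(z):=\sqrt{1-\frac{1}{\max\{1,z^2\}}}.
\end{equation}
The function $V:\R\to[0,1)$ is continuous, vanishes on $[-1,1]$, and tends to $1$ at infinity.

Prescribing $\ell$, as in \cite{DS25}, requires inverting $V$, which is not injective.
In the $C^1$ case, this leads to five separate constructions, with resting intervals on which the incoming wave can change sign.
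We prescribe $z$ instead.
\emph{Every} continuous $z$ gives a $C^1$ front that satisfies Griffith's criterion, so only the single number $\int V(z)\dd t$ has to be adjusted.
The solution is then given by d'Alembert's formula, and the control is its trace at $x=0$.
The construction needs neither a recursion over reflections nor a $C^1$ well-posedness theorem.

\section{Preliminaries}\label{sec.prelim}

Throughout, we write $\tau_\pm(t):=t\pm\ell(t)$ and $r_+:=\max\{r,0\}$.

\subsection{Forms of Griffith's Criterion}

The criterion can be expressed through the slope $w$, the incoming wave $a$, or the reflected wave $b$.
Form (c) below is from \cite{DLN16}, and form (d) is from \cite{DS25}.

\begin{lemma}\label{thm.forms}
Let $k>0$, $v\in[0,1)$, $w\in\R$, and put $a:=-(1+v)w$ and $b:=(1-v)w$.
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(1-v^2)w^2\le 2k$, with equality if $v>0$;
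\item $v=V(w/\sqrt{2k})$;
\item $v=(a^2-2k)_+/(a^2+2k)$;
\item $b^2\le 2k$ and $v\in\{0,\ (2k-b^2)/(2k+b^2)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v=0$, each statement says that $w^2\le 2k$.
If $v>0$, then (a) and (b) both say that $(1-v^2)w^2=2k$.
Statements (c) and (d) read $(1-v)a^2=2k(1+v)$ and $(1+v)b^2=2k(1-v)$, and each is the same equation.
\end{proof}

\begin{definition}
A \emph{Griffith pair} $(\ell,w)$ on a compact interval consists of a Lipschitz function $\ell>0$ and a bounded measurable function $w$ such that, almost everywhere, $\ell'\in[0,1)$ and (a)--(d) hold with $k=\kappa(\ell)$ and $v=\ell'$.
The pair is \emph{continuous} if $w$ is continuous.
\end{definition}

By (b), every Griffith pair satisfies
\begin{equation}\label{eq.subsonic}
\esssup\ell'\le V\big(\|w\|_{L^\infty}/\sqrt{2c_1}\big)<1,
\end{equation}
so the maps $\tau_\pm$ are increasing and bi-Lipschitz.
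For a continuous pair, the right-hand side of (b) is continuous.
Hence $\ell\in C^1$, the conditions (a)--(d) hold everywhere, and $\tau_\pm$ are $C^1$-diffeomorphisms.

\subsection{Representation of Solutions}

Let $\Omega:=\{0\le t\le T,\ 0\le x\le\ell(t)\}$.
A \emph{$C^{0,1}$-solution} of \eqref{eq.wave}--\eqref{eq.griffith} is a pair of Lipschitz functions $(\ell,y)$ for which the wave equation holds in the sense of distributions and \eqref{eq.griffith} holds almost everywhere.
It is a \emph{$C^1$-solution} if $\ell\in C^1[0,T]$ and $y\in C^1(\Omega)$.

Each line $t\pm x=\mathrm{const}$ meets $\Omega$ in a connected set.
The wave equation is therefore equivalent to
\begin{equation}\label{eq.pq}
(\partial_t-\partial_x)y=p(t-x),\qquad(\partial_t+\partial_x)y=q(t+x),
\end{equation}
for some $p\in L^\infty(-\ell_0,T)$ and $q\in L^\infty(0,T+\ell(T))$.
As usual, these formulas define the boundary values of $\partial_ty$ and $\partial_xy$.
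They do so almost everywhere on the front, since $\tau_\pm'>0$ a.e.

\begin{lemma}\label{thm.rep}
Let $(\ell,w)$ be a Griffith pair on $[0,T]$ with $\ell(0)=\ell_0$.
Suppose that $p\in L^\infty(-\ell_0,T)$ and $q\in L^\infty(0,T+\ell(T))$ satisfy
\begin{equation}\label{eq.front}
p\circ\tau_-=-(1+\ell')\,w,\qquad q\circ\tau_+=(1-\ell')\,w\qquad\text{a.e. on }[0,T],
\end{equation}
and set
\begin{equation}\label{eq.y}
y(t,x):=\frac12\int_{-\ell_0}^{t-x}p(s)\dd s+\frac12\int_{\ell_0}^{t+x}q(s)\dd s.
\end{equation}
Then $(\ell,y)$ is a $C^{0,1}$-solution, with control and initial data given by the traces of $y$.
Conversely, every $C^{0,1}$-solution has this form, with $w(t)=\partial_xy(t,\ell(t))$.
\end{lemma}

\begin{proof}
Formula \eqref{eq.y} is equivalent to \eqref{eq.pq} together with $y(0,\ell_0)=0$.
It gives, a.e.,
\[
\frac{\mathrm d}{\mathrm dt}\,y(t,\ell(t))=\frac{(1-\ell')\,p\circ\tau_-+(1+\ell')\,q\circ\tau_+}{2},\qquad
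\partial_xy(t,\ell(t))=\frac{q\circ\tau_+-p\circ\tau_-}{2}.
\]
These two quantities equal $0$ and $w$, respectively, if and only if \eqref{eq.front} holds.
In that case, \eqref{eq.griffith} is condition (a) for $(\ell,w)$.
\end{proof}

\subsection{Uniqueness}

This subsection is due to \cite{DLN16}; we include the argument for completeness.
By \eqref{eq.front} and (c), the front of a solution satisfies
\begin{equation}\label{eq.ode}
\ell'=\frac{\big(p(t-\ell)^2-2\kappa(\ell)\big)_+}{p(t-\ell)^2+2\kappa(\ell)},\qquad\ell(0)=\ell_0.
\end{equation}
Under the change of variables $s=t-\ell(t)$, $\lambda(s)=\ell(t)$, whose inverse is $t=s+\lambda(s)$, this becomes
\begin{equation}\label{eq.ode2}
\lambda'(s)=\frac{\big(p(s)^2-2\kappa(\lambda(s))\big)_+}{4\kappa(\lambda(s))},\qquad\lambda(-\ell_0)=\ell_0.
\end{equation}
For bounded $p$, the right-hand side is bounded, and it is locally Lipschitz in $\lambda$ uniformly in $s$.
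By the Cauchy--Lipschitz theorem, \eqref{eq.ode2} has a unique Lipschitz solution on any interval $[-\ell_0,S]$ on which $p$ is given.
This solution is $C^1$ if $p$ is continuous.

\begin{lemma}\label{thm.unique}
The initial data and the control determine at most one $C^{0,1}$-solution.
\end{lemma}

\begin{proof}
The initial data determine $p$ on $[-\ell_0,0]$ and $q$ on $[0,\ell_0]$.
Suppose that $p$ is determined on $[-\ell_0,S]$, with $0\le S<T$, and let $S':=\min\{S+\ell_0,T\}$.
Since $\tau_-(t)\le S$ for $t\le S'$, equation \eqref{eq.ode2} determines $\ell$ on $[0,S']$.
Then \eqref{eq.front} determines $q$ on $[0,\tau_+(S')]\supset[0,S']$, and $p+q=2u'$ determines $p$ up to $S'$.
After finitely many steps $S'=T$, and \eqref{eq.y} determines $y$.
\end{proof}

\section{Admissible branches}\label{sec.branches}

We fix $T>0$, lengths $\ell_0,\bar\ell_0>0$, and states
\begin{equation}\label{eq.data}
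(y_0,y_1)\in(C^{0,1}\times L^\infty)[0,\ell_0],\quad(\bar y_0,\bar y_1)\in(C^{0,1}\times L^\infty)[0,\bar\ell_0],\quad y_0(\ell_0)=\bar y_0(\bar\ell_0)=0.
\end{equation}
We abbreviate $P:=y_1-y_0'$ and $Q:=\bar y_1+\bar y_0'$.

\subsection{The Initial Branch}

Solve \eqref{eq.ode2} on $[-\ell_0,0]$ with $p(s)=P(-s)$.
This gives a solution $\lin$ of \eqref{eq.ode} on an interval $[0,t_*]$, called the \emph{initial branch}, with
\[
\ell_*:=\lin(t_*)=t_*.
\]
By uniqueness for \eqref{eq.ode2}, the front of every solution equals $\lin$ up to time $\min\{t_*,T\}$.
Set
\begin{equation}\label{eq.win}
\win(t):=-\frac{P(\lin(t)-t)}{1+\lin'(t)},\qquad t\in[0,t_*].
\end{equation}
By (c), $(\lin,\win)$ is a Griffith pair.
If $(y_0,y_1)\in C^1\times C^0$, this pair is continuous, and we write $\ell_*':=\lin'(t_*)$.

\subsection{The Final Branch}

We use the following notion from \cite[Definitions 3.6 and 3.7]{DS25}.

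\begin{definition}\label{def.final}
Let $0<\bar t_*<T$.
A function $\LL\in C^{0,1}[\bar t_*,T]$ is a \emph{$C^{0,1}$-admissible final branch} if $\LL(T)=\bar\ell_0$, $\bar t_*+\LL(\bar t_*)=T$, and, almost everywhere,
\begin{equation}\label{eq.final}
b^2\le2\kappa(\LL),\qquad\LL'\in\Big\{0,\ \frac{2\kappa(\LL)-b^2}{2\kappa(\LL)+b^2}\Big\}\cap[0,1),\qquad\text{where }b(t):=Q(t+\LL(t)-T).
\end{equation}
It is \emph{$C^1$-admissible} if, moreover, $(\bar y_0,\bar y_1)\in C^1\times C^0$, $\LL\in C^1$, \eqref{eq.final} holds everywhere, and
\begin{equation}\label{eq.compat_T}
\bar y_1(\bar\ell_0)=-\LL'(T)\,\bar y_0'(\bar\ell_0).
\end{equation}
We write $\bar\ell_*:=\LL(\bar t_*)$ and, in the $C^1$ case, $\bar\ell_*':=\LL'(\bar t_*)$.
\end{definition}

The definition in \cite{DS25} also lists the possible values of $\LL'(T)$; we do not need to assume this.
Given an admissible final branch, set
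\begin{equation}\label{eq.wfin}
\wfin(t):=\frac{Q(t+\LL(t)-T)}{1-\LL'(t)},\qquad t\in[\bar t_*,T].
\end{equation}
By (d), $(\LL,\wfin)$ is a Griffith pair as soon as $\wfin$ is bounded, which is the case if
\begin{equation}\label{eq.speed}
\esssup\LL'<1.
\end{equation}
For a $C^1$-admissible branch, \eqref{eq.speed} is automatic by compactness, and the pair is continuous.

\subsection{The Connecting Branch}

The next lemma is the key step.

\begin{lemma}\label{thm.connect}
Let $x_0>0$, $0\le x_1-x_0<t_1-t_0$, and $w_0,w_1\in\R$.
If $x_0=x_1$, assume also that $w_0^2,w_1^2\le2\kappa(x_0)$.
Then there is a continuous Griffith pair on $[t_0,t_1]$ with $\ell(t_j)=x_j$ and $w(t_j)=w_j$ for $j=0,1$.
\end{lemma}

\begin{proof}
Let $Z$ be the convex set of all $z\in C^0[t_0,t_1]$ with $z(t_j)=w_j/\sqrt{2\kappa(x_j)}$ for $j=0,1$.
By (b), each $z\in Z$ gives a continuous Griffith pair
\[
\ell(t):=x_0+\int_{t_0}^tV(z(\sigma))\dd\sigma,\qquad w:=z\sqrt{2\kappa(\ell)}.
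\]
This pair has the required endpoint values provided that $J(z):=\int_{t_0}^{t_1}V(z)\dd\sigma$ equals $x_1-x_0$.

If $x_0=x_1$, take $z$ affine; then $|z|\le1$ and $J(z)=0$.
Otherwise, note that any $z\in Z$ equal to a constant $c$ on $[t_0+\delta,t_1-\delta]$ satisfies $|J(z)-(t_1-t_0)V(c)|\le2\delta$.
Taking $\delta$ small, first with $c=0$ and then with $c$ large, we find $z_-,z_+\in Z$ with
\[
J(z_-)<x_1-x_0<J(z_+).
\]
Since $J$ is continuous on the segment from $z_-$ to $z_+$, it takes the value $x_1-x_0$ there.
\end{proof}

\section{Controllability}

\subsection{\texorpdfstring{$C^{0,1}$- and $C^1$-Controllability}{Lipschitz and C1 Controllability}}\label{sec.main}

We can now state and prove the main result.

\begin{theorem}\label{thm.main}
Assume \eqref{eq.data}, and let $\LL$ be a $C^{0,1}$-admissible final branch with
\begin{equation}\label{eq.time}
\ell_*\le\bar\ell_*<\bar t_*.
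\end{equation}
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If \eqref{eq.speed} holds, then there is a control $u\in C^{0,1}[0,T]$ for which \eqref{eq.wave}--\eqref{eq.griffith} has a unique $C^{0,1}$-solution, and this solution satisfies \eqref{eq.target}.
\item Suppose that $\LL$ is $C^1$-admissible, that $(y_0,y_1)\in C^1\times C^0$ satisfies
\begin{equation}\label{eq.compat_0}
y_1(\ell_0)=-\frac{\big(P(\ell_0)^2-2\kappa(\ell_0)\big)_+}{P(\ell_0)^2+2\kappa(\ell_0)}\;y_0'(\ell_0),
\end{equation}
and that $\ell_*'=\bar\ell_*'=0$ in case $\ell_*=\bar\ell_*$.
Then the same conclusion holds with $u\in C^1[0,T]$, and the solution is a $C^1$-solution.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1: the front.}
Since $t_*=\ell_*$, condition \eqref{eq.time} reads $0\le\bar\ell_*-\ell_*<\bar t_*-t_*$.
Apply Lemma \ref{thm.connect} from $(t_*,\ell_*)$ to $(\bar t_*,\bar\ell_*)$, with $w_0=w_1=0$ in case (A), and with $w_0=\win(t_*)$ and $w_1=\wfin(\bar t_*)$ in case (B).
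If $\ell_*=\bar\ell_*$ in case (B), the extra hypothesis of the lemma follows from (a), because $\ell_*'=\bar\ell_*'=0$.

Placing this pair between $(\lin,\win)$ and $(\LL,\wfin)$, we obtain a Griffith pair $(\ell,w)$ on $[0,T]$ with $\ell(0)=\ell_0$ and $\ell(T)=\bar\ell_0$.
In case (B), it is continuous.

\underline{Step 2: the solution and the control.}
Define $p$ on $[-\ell_0,T-\bar\ell_0]$ and $q$ on $[\ell_0,T+\bar\ell_0]$ by \eqref{eq.front}.
As $\tau_-([0,t_*])=[-\ell_0,0]$ and $\tau_+([\bar t_*,T])=[T,T+\bar\ell_0]$, formulas \eqref{eq.win} and \eqref{eq.wfin} give
\[
p(-x)=(y_1-y_0')(x)\ \text{ on }[0,\ell_0],\qquad q(T+x)=(\bar y_1+\bar y_0')(x)\ \text{ on }[0,\bar\ell_0].
\]
We complete the definitions of $q$ and $p$ by setting
\[
q(x):=(y_1+y_0')(x)\ \text{ on }[0,\ell_0),\qquad p(T-x):=(\bar y_1-\bar y_0')(x)\ \text{ on }[0,\bar\ell_0).
\]
Lemma \ref{thm.rep} now provides a $C^{0,1}$-solution $(\ell,y)$.
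By \eqref{eq.pq} and these four identities, $(\partial_xy,\partial_ty)$ equals $(y_0',y_1)$ at $t=0$ and $(\bar y_0',\bar y_1)$ at $t=T$.
Since $y$, $y_0$, and $\bar y_0$ all vanish at the front, $y(0,\cdot)=y_0$ and $y(T,\cdot)=\bar y_0$.
The control is
\[
u(t):=y(t,0)=y_0(0)+\frac12\int_0^t(p+q)(s)\dd s,
\]
and the solution is unique by Lemma \ref{thm.unique}.
This proves (A).

\underline{Step 3: regularity.}
In case (B), $\ell$ is $C^1$, and $p$ and $q$ are continuous except possibly at the junctions $T-\bar\ell_0$ and $\ell_0$.
Condition \eqref{eq.compat_0} says that $y_1(\ell_0)=-\ell'(0)\,y_0'(\ell_0)$.
Inserting this into \eqref{eq.win}, and \eqref{eq.compat_T} into \eqref{eq.wfin}, we get $w(0)=y_0'(\ell_0)$ and $w(T)=\bar y_0'(\bar\ell_0)$.
Hence, by \eqref{eq.front},
\begin{align*}
q(\ell_0)&=(1-\ell'(0))\,y_0'(\ell_0)=(y_1+y_0')(\ell_0),\\
p(T-\bar\ell_0)&=-(1+\ell'(T))\,\bar y_0'(\bar\ell_0)=(\bar y_1-\bar y_0')(\bar\ell_0).
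\end{align*}
So $p$ and $q$ are continuous at the junctions too, and $y$ and $u$ are $C^1$.
\end{proof}

Constant final branches give \cite[Corollaries 4.6 and 4.12]{DS25}.

\begin{corollary}
Assume \eqref{eq.data}, $\ell_*\le\bar\ell_0<T/2$, and $\|Q\|_{L^\infty}^2\le2\kappa(\bar\ell_0)$.
Then some $u\in C^{0,1}[0,T]$ achieves \eqref{eq.target}.
One can take $u\in C^1[0,T]$ if, in addition, both states lie in $C^1\times C^0$, \eqref{eq.compat_0} holds, $\bar y_1(\bar\ell_0)=0$, and either $\ell_*<\bar\ell_0$ or $\ell_*'=0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm.main} with $\LL\equiv\bar\ell_0$ on $[T-\bar\ell_0,T]$.
\end{proof}

\subsection{Sharpness of the Hypotheses}\label{sec.sharp}

Since $\bar t_*+\bar\ell_*=T$, condition \eqref{eq.time} is the same as $\ell_*\le\bar\ell_*<T/2$.
In particular, it forces $T>2\ell_*$.
In this range of times, Theorem \ref{thm.main} has a converse.

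\begin{proposition}\label{thm.necessary}
Let $T>2\ell_*$.
If a $C^{0,1}$-solution (respectively, a $C^1$-solution) satisfies \eqref{eq.target}, then the hypotheses of Theorem \ref{thm.main}\textup{(A)} (respectively, \textup{(B)}) hold for some $\LL$.
\end{proposition}

\begin{proof}
As $\tau_+(t_*)=2\ell_*<T<\tau_+(T)$, we have $\bar t_*:=\tau_+^{-1}(T)\in(t_*,T)$.
Let $\LL$ be the restriction of $\ell$ to $[\bar t_*,T]$.
Since $q(T+x)=Q(x)$, Lemma \ref{thm.rep} and (d) give \eqref{eq.final}, while \eqref{eq.subsonic} gives \eqref{eq.speed}.
Condition \eqref{eq.time} holds because $\ell$ is nondecreasing and $\tau_-(\bar t_*)>\tau_-(t_*)=0$.

For a $C^1$-solution, the pair $(\ell,w)$ is continuous, so \eqref{eq.final} holds everywhere.
Differentiating $y(t,\ell(t))=0$ at $t=0$ and $t=T$ gives \eqref{eq.compat_0} and \eqref{eq.compat_T}.
Finally, if $\ell_*=\bar\ell_*$, then $\ell$ is constant on $[t_*,\bar t_*]$, so $\ell_*'=\bar\ell_*'=0$.
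\end{proof}

Condition \eqref{eq.speed} is not among the hypotheses of \cite[Theorem 4.1]{DS25}.
It is needed in Step 2 of the proof there, where a function containing the factor $(1+\ell')/(1-\ell')$ is taken to be bounded.
To examine it, we use the variable $\xi=t+\LL(t)-T\in[0,\bar\ell_0]$ and put $\mu(\xi)=\LL(t)$.
Then $\mu'=\LL'/(1+\LL')$, and $C^{0,1}$-admissible final branches correspond to Lipschitz functions $\mu$ with $0<\mu(0)<T$ and
\begin{equation}\label{eq.mu}
\mu(\bar\ell_0)=\bar\ell_0,\qquad Q^2\le2\kappa(\mu),\qquad\mu'\in\Big\{0,\ \frac12\Big(1-\frac{Q^2}{2\kappa(\mu)}\Big)\Big\}\cap\Big[0,\frac12\Big)\quad\text{a.e.}
\end{equation}
Here $\bar\ell_*=\mu(0)$, and \eqref{eq.speed} means that $\esssup\mu'<\frac12$.

\begin{proposition}\label{thm.example}
There are a toughness $\kappa$, data \eqref{eq.data}, and a $C^{0,1}$-admissible final branch satisfying \eqref{eq.time}, such that no $C^{0,1}$-solution satisfies \eqref{eq.target}.
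\end{proposition}

\begin{proof}
Let $2\kappa(x):=(1+\min\{|x-1|,1\})^{-1}$, $T:=3$, $\ell_0:=1$, and $y_0=y_1=0$, so that $\ell_*=1$.
As the target, take
\[
\bar\ell_0:=\frac54,\qquad\bar y_0:=0,\qquad\bar y_1:=\sqrt{\frac{1-2m'}{m}},\qquad\text{where }m(\xi):=1+\frac14\Big(\xi-\frac14\Big)_+^2.
\]
On $[0,\frac54]$ we have $Q=\bar y_1$, $2\kappa(m)=1/m$, and $m'=\frac12(1-Q^2m)$, with $0\le m'<\frac12$ except at $\xi=\frac54$.
Thus $m$ satisfies \eqref{eq.mu}, and \eqref{eq.time} holds because $m(0)=1<T/2$.
However, $\esssup m'=\frac12$.
By Proposition \ref{thm.necessary}, it suffices to show that $m$ is the only solution of \eqref{eq.mu}.

Let $\mu$ be any solution.
On $[0,\frac14]$ we have $Q=1$, so the constraint $Q^2\le2\kappa(\mu)$ forces $\mu=1$ there.
By monotonicity, $1\le\mu\le\frac54$ throughout, and so $\mu'\le\frac12(1-Q^2\mu)$.
It follows that
\[
\big(\mu(\xi)-m(\xi)\big)\exp\Big(\frac12\int_0^\xi Q(\sigma)^2\dd\sigma\Big)
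\]
is nonincreasing in $\xi$.
It vanishes at both $\xi=0$ and $\xi=\frac54$, so $\mu=m$.
\end{proof}

\begin{remark}\label{rmk.H1}
Without \eqref{eq.speed}, the proof of Theorem \ref{thm.main}(A) still gives a control $u\in H^1(0,T)$ and a solution $y\in H^1(\Omega)$ satisfying \eqref{eq.target}.
Indeed, $w$ is then finite a.e.\ and satisfies (a)--(d), and $\tau_-'>0$ a.e., so \eqref{eq.front} still defines $p$ and $q$.
The function $q$ is bounded by (d), and (a) gives
\[
\int_{-\ell_0}^{T-\bar\ell_0}p^2\dd s=\int_0^T(1+\ell')(1-\ell'^2)\,w^2\dd t\le4c_2T.
\]
The computation in Lemma \ref{thm.rep} is a change of variables that remains valid for integrable $p$, so Step 2 applies unchanged.
\end{remark}

\begin{remark}
If $\kappa$ is constant, then \eqref{eq.speed} can be dropped from Theorem \ref{thm.main}(A).
Given $\mu$ as in \eqref{eq.mu}, define $\mu_\varepsilon$ by $\mu_\varepsilon(\bar\ell_0)=\bar\ell_0$ and $\mu_\varepsilon'=\mu'\,\mathbf 1_{\{|Q|\ge\varepsilon\}}$.
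Then $\mu_\varepsilon$ satisfies \eqref{eq.mu} and $\esssup\mu_\varepsilon'<\frac12$.
Since $\mu'=0$ a.e.\ on $\{Q=0\}$, the value $\mu_\varepsilon(0)$ decreases to $\mu(0)$ as $\varepsilon\searrow0$.
Hence \eqref{eq.time} persists for small $\varepsilon$.
\end{remark}

\begin{thebibliography}{DPRM03}

\bibitem[DLN16]{DLN16}
G.~Dal Maso, G.~Lazzaroni, and L.~Nardini,
\emph{Existence and uniqueness of dynamic evolutions for a peeling test in dimension one},
J. Differential Equations \textbf{261} (2016), 4897--4923.

\bibitem[DS25]{DS25}
N.~De Nitti and A.~Shao,
\emph{Controllability of a one-dimensional dynamic debonding model},
arXiv:2508.19755 (2025).

\bibitem[DPRM03]{DPRM03}
W.~B.~Dunbar, N.~Petit, P.~Rouchon, and Ph.~Martin,
\emph{Motion planning for a nonlinear Stefan problem},
ESAIM Control Optim. Calc. Var. \textbf{9} (2003), 275--296.

\bibitem[Fre90]{Fre90}
L.~B.~Freund,
\emph{Dynamic Fracture Mechanics},
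Cambridge University Press, 1990.

\bibitem[LR03]{LR03}
T.-T.~Li and B.~Rao,
\emph{Exact boundary controllability for quasi-linear hyperbolic systems},
SIAM J. Control Optim. \textbf{41} (2003), 1748--1755.

\bibitem[RN18]{RN18}
F.~Riva and L.~Nardini,
\emph{Existence and uniqueness of dynamic evolutions for a one-dimensional debonding model with damping},
arXiv:1810.12006 (2018).

\bibitem[SZ21]{SZ21}
Y.~Sara\c{c} and E.~Zuazua,
\emph{Sidewise control of 1-d waves},
arXiv:2101.00473 (2021).

\end{thebibliography}

\end{document}
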